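\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Um}{\mathcal{U}^-}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}

\begin{document}

\title[Metatheorems for arithmetical probabilistic theorems]{Logical metatheorems for probabilistic theorems of arbitrary arithmetical complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neri, Oliva and Pischke gave logical metatheorems that extract uniform bounds from classical proofs of probabilistic statements, provided that the formula under the probability is at most $\forall\exists$. We prove a metatheorem for any number of alternating number quantifiers. The extracted bound witnesses a no-counterexample interpretation in which these quantifiers stand outside the probability. It is valid on all finitely additive spaces, and on probability spaces it gives back the original statement. The analysed proof may apply $\sigma$-additivity to events defined arithmetically from the parameters of the theorem. Even so, the bound is definable in G\"odel's system $\T$ if dependent choice is not used and the parameters have degree at most one. The restriction on the degree is necessary: we show that the Avigad--Dean--Rute transformation from pointwise to uniform metastability is not definable in $\T$. We also show that this transformation must take some primitive recursive rate to one of at least Ackermannian growth. Finally, we answer a question of Neri, Oliva and Pischke on moving function quantifiers under the probability.
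\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Proof mining asks what quantitative information is contained in a noneffective proof. Its logical metatheorems say in advance for which proofs and statements such information can be found (see \cite{K08}). This paper concerns statements that hold almost surely, or with some prescribed probability.

Such statements often contain several alternating quantifiers. For example, let $(X_j)$ be a process with values in $\NN$. The assertion that almost surely some state is visited infinitely often reads
\[
\PP(\exists s\,\forall y\,\exists j\geq y\,(X_j=s))=1.
\]
By continuity of the measure, this is equivalent to
\[
\forall m\ \forall f:\NN\to\NN\ \exists s,n\ \left(\PP(\exists j\in[f(s),n]\,(X_j\leq s))\geq 1-2^{-m}\right).
\]
Each event in the second statement involves finitely many variables, and a bound on $s$ and $n$ in terms of $m$ and $f$ is a natural quantitative form of the first. The equivalence, however, applies $\sigma$-additivity to $\Pi^0_2$ events. We ask when a classical proof of a statement of the first kind yields a bound for the second, and how complicated that bound has to be.

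\subsection{Proof mining and probability theory}

Neri and Pischke \cite{NP} introduced systems for bound extraction over probability contents, that is, finitely additive probability measures. Neri, Oliva and Pischke \cite{NOP} added Kohlenbach's uniform boundedness principle \cite{K06}, together with a formula $\PP[\varphi]\geq\lambda$ expressing that $\varphi$ has outer content at least $\lambda$. Their classical metatheorems \cite[Theorems 5.1, 5.3 and 5.7]{NOP} treat the three forms
\[
\forall x\,(\PP[\exists n\,\varphi_\exists]\geq\lambda),\qquad
\forall m,x\,\exists n\,(\PP[\varphi_0]\geq\lambda-2^{-m}),\qquad
\PP[\forall x\,\exists n\,\varphi_0]\geq\lambda,
\]
with $\varphi_\exists$ existential and $\varphi_0$ quantifier-free.

A more complex formula must first be put into Herbrand normal form under the probability. This gives a \emph{pointwise} rate, whose witnesses depend on the sample point. For a \emph{uniform} rate, a single witness has to serve on a set of large probability. The passage from pointwise to uniform rates is justified in \cite[Proposition 5.10]{NOP} for measurable, monotone $\Pi^0_1$ matrices and $\lambda=1$, using countable choice and hence bar recursion. More complex matrices are left open there. Similarly, $\sigma$-additivity is eliminated in \cite[Proposition 4.12]{NOP} only for events named by terms.

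\subsection{The contributions of this paper}

Our main result, Theorem \ref{thm:main}, contains Theorems 5.1 and 5.3 of \cite{NOP} as special cases and extends them in three ways.
\begin{enumerate}
\item The formula under the probability may have any prefix of number quantifiers. We assume neither measurability nor monotonicity, and $\lambda$ is arbitrary.
\item The extracted rate is uniform at every level of the prefix.
\item The proof may apply $\sigma$-additivity and continuity to events defined arithmetically from the parameters. If it avoids dependent choice and the parameters have degree at most one, then the rate is still definable in G\"odel's $\T$.
\end{enumerate}

We then establish limits to further improvement. With one parameter of type $2$, definability in $\T$ already fails for $\Sigma^0_2$ formulas (Theorem \ref{thm:notT}). Avigad, Dean and Rute \cite{ADR} showed that uniformizing a rate costs at most one level in the hierarchy of fragments of $\T$, and asked whether this can be improved. At the lowest level it cannot (Theorem \ref{thm:ack}).

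Lastly, it is asked in \cite{NOP} whether the equivalence of $\forall x\,(\PP[\exists n\,\varphi_0]\geq1)$ and $\PP[\forall x\,\exists n\,\varphi_0]\geq1$, for measurable $\varphi_0$, extends to $x$ of type $1$. It does if $\varphi_0$ is anti-monotone in $x$, and it does not in general (Proposition \ref{pro:type1}). Its quantitative form fails even in the anti-monotone case (Proposition \ref{pro:preiss}).

\subsection{Related and future work}

Apart from \cite{NOP}, the closest work is \cite{ADR}, which builds on Tao \cite{Tao}. It converts pointwise into uniform rates for convergence statements and observes that a rate in $\T$ is converted into a rate in $\T$. Kohlenbach, Neri and Wei \cite{KNW} have recently extracted bounds from proofs using saturation, for matrices that are negations of positive bounded formulas. They recover the metastable dominated convergence theorem of \cite{ADR} in this way. Our matrices instead have alternating number quantifiers under the probability.

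Several of our tools adapt known ideas. Proposition \ref{pro:CA} carries Kohlenbach's treatment of fixed instances of comprehension \cite{K98,K99}, which is closely related to Schwichtenberg's closure theorem \cite{Sch}, over to the present systems. Section \ref{sec:algebra} combines the saturation argument behind the Loeb measure \cite{Loeb}, a connection suggested in \cite{NOP}, with the approximation of arithmetical sets due to Kurtz and Kautz (see \cite{DH}). The diagonalization in Theorem \ref{thm:notT} resembles Martin's proof that almost every real has hyperimmune degree (see \cite{DH}); for related reverse mathematics see \cite{ADR2}. The use of independent events in Theorem \ref{thm:ack} is suggested by the theory of almost everywhere domination \cite{Sim}. Proposition \ref{pro:type1} follows Choquet's capacitability argument \cite{Cho}, and Proposition \ref{pro:preiss} is an application of a theorem of Preiss \cite{Pre}.

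We do not treat the semi-constructive systems of \cite{NOP}, nor the type $3$ moduli of Theorem 5.7 there. We also leave open whether the estimate of \cite{ADR} is sharp at the higher levels of $\T$.

\subsection{The outline of the paper}

Section \ref{sec:frame} recalls the systems and eliminates instances of arithmetical comprehension. Section \ref{sec:algebra} develops measurability, continuity and prenexation for arithmetical events. Section \ref{sec:meta} proves the metatheorem and the results on its limits. Section \ref{sec:ex} gives two examples.

\section{The formal framework}\label{sec:frame}

\subsection{Systems for probability contents}

We use the system $\mathcal F^\omega[\PP]$ of \cite{NP,NOP}. Its types are generated from $0$ (numbers), $\Omega$ (sample points) and $S$ (events), where $\rho(\tau)$ is the type of functions from $\tau$ to $\rho$. It consists of weakly extensional Peano arithmetic in these types with full induction, quantifier-free choice $\QFAC$, dependent choice $\DC$, and axioms stating that $\PP$ is a probability content on an algebra of sets. Reals are represented at type $1=0(0)$, so that $<$ is $\Sigma^0_1$ and $\leq$ is $\Pi^0_1$.

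A type is \emph{small} if it has the form $\rho(0)\dots(0)$ with $\rho\in\{0,\Omega,S\}$. It is \emph{admissible} if it has the form $\rho(\tau_1)\dots(\tau_r)$ with such a $\rho$ and small $\tau_i$. In \emph{existential} and \emph{universal} formulas, all quantifiers are understood to have admissible types. The type $\widehat\tau$ results from $\tau$ by replacing $\Omega$ and $S$ with $0$. We call a tuple of variables of admissible types \emph{low} if $\widehat\tau$ has degree at most $1$ for each of its types $\tau$.

We write $x\lesssim x^*$ for strong majorizability as in \cite{NOP}, where $x^*$ has type $\widehat\tau$. We need three simple cases. A function $h$ on $\NN$ is majorized by $h^M(n):=\max_{i\leq n}h(i)$, and similarly for several arguments. A sequence of events is majorized by the constant $1$. A pointwise monotone functional $\NN^\NN\to\NN$ majorizes itself.

An event $G$ \emph{covers} a formula $\psi(\varpi^\Omega)$ if $\forall\varpi\,(\psi(\varpi)\to\varpi\in G)$. We write this as $\psi\subseteq G$, and use $G\subseteq\psi$ analogously. Over classical logic, the definitions of \cite{NOP} become
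\begin{align*}
\PP[\psi]\geq\lambda\ &\leftrightarrow\ \forall G^S\,(\psi\subseteq G\to\PP(G)\geq\lambda),\\
\PP[\psi]\leq\lambda\ &\leftrightarrow\ \PP[\neg\psi]\geq1-\lambda.
\end{align*}
The formula $\PP[\psi]\geq\lambda$ is preserved when $\psi$ is weakened. For $\psi\equiv(\varpi\in A)$ it is equivalent to $\PP(A)\geq\lambda$.

\subsection{Uniform boundedness, comprehension and bound extraction}

Let $\U$ be $\mathcal F^\omega[\PP]$ together with all uniform boundedness principles of \cite[Definition 2.8]{NOP}. Let $\Um$ be $\U$ without $\DC$. Our own derivations use only the instances
\[
\forall k^0,g^1,z\,\exists w^0\,\varphi_\exists(k,\min(g,y),z,w)\to\exists b^1\,\forall k,g,z\,\exists w\leq b(k)\,\varphi_\exists(k,\min(g,y),z,w),\tag{UB}
\]
where $y$ has type $1$, $z$ has type $\Omega$ or $S(0)$, and $\varphi_\exists$ is existential with arbitrary parameters.

A \emph{content space} is a nonempty set with an algebra of subsets and a probability content. Truth in a content space means truth in the full set-theoretic type structure over it. We rely on the following basic metatheorem.

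\begin{theorem}[{\cite[Theorem 2.9]{NOP}}]\label{thm:basic}
Let $x$ be a tuple of variables of admissible types, and let $\varphi_\exists(x,n)$ be existential, with $n$ a tuple of number variables. If $\U\vdash\forall x\,\exists n\,\varphi_\exists(x,n)$, then one can extract a bar-recursive functional $\Phi$, total on majorizable arguments, such that every content space satisfies
\[
\forall x^*\,\forall x\lesssim x^*\,\exists n\leq\Phi(x^*)\,\varphi_\exists(x,n).
\]
If the proof is in $\Um$, then $\Phi$ is a closed term of $\T$.
\end{theorem}

We also use three standard facts (see \cite{AF,Tro}). The first two say that $\T$ and $\ACA$ have the same total functionals of type $2$. The third is due to Howard.
\begin{enumerate}
\item[(A)] Each closed term of $\T$ of type $2$ is computed by an oracle machine which $\ACA$ proves to halt on every oracle.
\item[(B)] If $\ACA\vdash\forall f\,\exists w\,R(f,w)$ with $R$ primitive recursive in $f$, then some closed term $u$ of $\T$ satisfies $R(f,u(f))$ for all $f$.
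\item[(C)] Each closed term of $\T$ has a majorant in $\T$.
\end{enumerate}
For a formula $\alpha(c,n)$ of first-order arithmetic with a function parameter $c$, put
\[
\CA_\alpha(c):\equiv\exists H^1\,\forall n\,(H(n)=0\leftrightarrow\alpha(c,n)).
\]
The system $\U$ proves $\CA_\alpha(c)$, because $\DC$ implies countable choice. Finitely many instances can always be merged into one.

\begin{proposition}\label{pro:CA}
Let $x$ be low and let $s(x)$ be a term of type $1$. If
\[
\Um\vdash\forall x\,(\CA_\alpha(s(x))\to\exists n\,\varphi_\exists(x,n)),
\]
then the conclusion of Theorem \ref{thm:basic} holds for a closed term $\Phi$ of $\T$.
\end{proposition}

\begin{proof}
Write $\alpha$ using $\neg,\lor,\exists$. A function $h$ can code truth values for all numerical instances of subformulas of $\alpha$, together with witnesses for the existential instances declared true. Tarski's conditions for $h$ have the form $\forall i\,R(c,h,i)$ with $R$ primitive recursive. Now $\ACA$ proves $\forall c\,\exists h\,\forall i\,R(c,h,i)$, and $\Um$ proves $\forall i\,R(c,h,i)\to\CA_\alpha(c)$. The latter gives
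\[
\Um\vdash\forall x,h\,\exists i,n\,(R(s(x),h,i)\to\varphi_\exists(x,n)).
\]
By Theorem \ref{thm:basic} and $h\lesssim h^M$, there is a closed term $t$ of $\T$ such that, in every content space and for all $x\lesssim x^*$ and all $h$,
\begin{equation}\label{eq:t}
\forall i\leq t(x^*,h)\,R(s(x),h,i)\ \to\ \exists n\leq t(x^*,h)\,\varphi_\exists(x,n).
\end{equation}

Since $x$ is low, $x^*$ can be coded as a single function. Fix a machine for $t$ as in (A). Let $W(x^*,c,w)$ say that $w$ codes a finite sequence $\sigma$, a number $N$, and computations showing that
\[
t(x^*,h)=N\quad\text{and}\quad\forall i\leq N\,R(c,h,i),
\]
where all queries to $h$ are below $|\sigma|$ and are answered according to $\sigma$. This predicate is primitive recursive. Moreover, $\ACA$ proves $\forall x^*,c\,\exists w\,W(x^*,c,w)$: take $h$ with $\forall i\,R(c,h,i)$, run the machine, and let $\sigma$ be a sufficiently long initial segment of $h$.

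By (B), there is a term $u(x^*,c)$ of $\T$ that returns the component $N$ of such a $w$. Extending $\sigma$ by zeros and applying \eqref{eq:t}, we obtain $\exists n\leq u(x^*,s(x))\,\varphi_\exists(x,n)$.

Finally, Theorem \ref{thm:basic} applied to $\forall x,i\,\exists n\,(s(x)(i)=n)$ gives a term $s^*$ of $\T$ with $s(x)\leq s^*(x^*)$ pointwise. Take a majorant $u^*$ of $u$ by (C), and put $\Phi(x^*):=u^*((x^*)^M,(s^*(x^*))^M)$.
\end{proof}

\section{The algebra of arithmetical events}\label{sec:algebra}

We first isolate a measurability principle from which the usual continuity properties follow.

\begin{definition}
An \emph{event formula over $x$} is built by connectives and number quantifiers from atoms $\varpi\in t$. Here $t$ is a term of type $S$ whose free variables are number variables or belong to $x$.

For a formula $\psi(a,\varpi)$, where $a$ codes its free number variables outside $x$, let
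\[
\M(\psi):\equiv\exists B,C\ \forall a,j\ \left(B_{a,j}\subseteq\psi(a)\subseteq C_{a,j}\ \land\ \PP(C_{a,j}\setminus B_{a,j})\leq2^{-j}\right).
\]
\end{definition}

A quantifier-free condition on $x$ and number variables can be expressed by an atom, using a term with values $\emptyset$ and $\Omega$. For atoms, $\M(\psi)$ holds trivially.

\begin{lemma}\label{lem:sat}
$\Um$ proves the following. If $U_{a,i}$ are events and $r_a$ are reals with $\PP(\bigcup_{i\leq I}U_{a,i})\leq r_a$ for all $a,I$, then there is a sequence of events $Z_a$ with $U_{a,i}\subseteq Z_a$ and $\PP(Z_a)\leq r_a$ for all $a,i$.
\end{lemma}

\begin{proof}
Otherwise,
\[
\forall Z^{S(0)}\,\exists w\,\exists a,i\leq w\,\left(\exists\varpi\,(\varpi\in U_{a,i}\setminus Z_a)\lor\PP(Z_a)>r_a\right).
\]
The formula after $\exists w$ is existential. So (UB) bounds $w$ by some $w_0$, independently of $Z$. The sequence $Z_a:=\bigcup_{i\leq w_0}U_{a,i}$ contradicts this.
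\end{proof}

\begin{theorem}\label{thm:meas}
For every event formula $\psi$ over $x$, there are a term $c(x)$ and an arithmetical formula $\alpha$ such that $\Um\vdash\CA_\alpha(c(x))\to\M(\psi)$. In particular, $\U\vdash\M(\psi)$.
\end{theorem}

\begin{proof}
Collect all numerical instances of the terms in $\psi$ into one sequence of events $A_0,A_1,\dots$, given by a term in $x$. Code the Boolean combinations of the $A_i$ in disjunctive normal form, and write $[e]$ for the event with code $e$. Then $e\mapsto[e]$ is given by a term, and the Boolean operations are primitive recursive on codes. Let $c=c(x)$ code the sequence of reals $(\PP([e]))_e$.

For each subformula $\psi$, we define functions $d(a,j)$ and $u(a,j,i)$ by arithmetical formulas in $c$, such that $\Um$ proves their totality and the following:
\begin{enumerate}
\item[(i)] The events $[u(a,j,i)]$ increase with $i$ and have content at most $2^{-j}$.
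\item[(ii)] If $\varpi\notin[u(a,j,i)]$ for all $i$, then $\psi(a,\varpi)\leftrightarrow\varpi\in[d(a,j)]$.
\end{enumerate}
For the moment these functions are used only through their defining formulas. Full induction allows us to form codes of finite unions of their values.

For an atom, let $d$ code the event itself and let $u$ code $\emptyset$. For a negation, complement $[d]$. For a disjunction, take the unions of the corresponding events at precision $j+1$.

Now suppose that $d,u$ are given for $\psi(a,n)$, and consider $\exists n\,\psi(a,n)$. Put
\[
E_i:=\bigcup_{n\leq i}[d(a,n,j+n+2)].
\]
The sequence $\PP(E_i)$ is nondecreasing and lies in $[0,1]$. By induction, there is a least $i_0$ with $\PP(E_i)\leq\PP(E_{i_0})+2^{-j-1}$ for all $i$. This condition is arithmetical in $c$. Define $d',u'$ by
\[
[d'(a,j)]=E_{i_0},\qquad
[u'(a,j,i)]=(E_i\setminus E_{i_0})\cup\bigcup_{n\leq i}[u(a,n,j+n+2,i)].
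\]
Condition (i) holds because $2^{-j-1}+\sum_n2^{-j-n-2}=2^{-j}$. If $\varpi$ avoids every $[u'(a,j,i)]$, then it avoids every $[u(a,n,j+n+2,i)]$, since these increase with $i$. Hence
\[
\exists n\,\psi(a,n,\varpi)\ \leftrightarrow\ \exists i\,(\varpi\in E_i)\ \leftrightarrow\ \varpi\in E_{i_0},
\]
which is (ii).

Let $\alpha$ define the graphs of $d$ and $u$ for the whole formula. By $\CA_\alpha(c)$ and $\QFAC$, these functions exist as objects. Lemma \ref{lem:sat} gives events $Z_{a,j}$ of content at most $2^{-j}$ containing every $[u(a,j,i)]$. Then $B_{a,j}:=[d(a,j)]\setminus Z_{a,j}$ and $C_{a,j}:=[d(a,j)]\cup Z_{a,j}$ witness $\M(\psi)$.
\end{proof}

\begin{proposition}\label{pro:cont}
Under the hypothesis $\M(\psi)$, the system $\Um$ proves the following, with further number parameters suppressed.
\begin{enumerate}
\item If $\psi(n)$ increases with $n$, then
\[
\PP[\exists n\,\psi(n)]\geq\lambda\ \leftrightarrow\ \forall m\,\exists n\,(\PP[\psi(n)]\geq\lambda-2^{-m}).
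\]
\item If $\psi(n)$ decreases with $n$, then
\[
\PP[\forall n\,\psi(n)]\geq\lambda\ \leftrightarrow\ \forall n\,(\PP[\psi(n)]\geq\lambda).
\]
\item There is a sequence of reals $\mu_n$ with $\PP[\psi(n)]\geq\mu_n$ and $\PP[\psi(n)]\leq\mu_n$. If the $\psi(n)$ are pairwise disjoint, then $\sigma$-additivity holds in the form
\begin{align*}
\PP[\exists n\,\psi(n)]\geq\lambda\ &\leftrightarrow\ \forall m\,\exists l\,\Big(\sum\nolimits_{n\leq l}\mu_n\geq\lambda-2^{-m}\Big),\\
\PP[\exists n\,\psi(n)]\leq\lambda\ &\leftrightarrow\ \forall l\,\Big(\sum\nolimits_{n\leq l}\mu_n\leq\lambda\Big).
\end{align*}
\end{enumerate}
Moreover, $\U$ proves \textup{(1)} for every formula $\psi$, without the hypothesis $\M(\psi)$.
\end{proposition}

\begin{proof}
(1) The direction from right to left is monotonicity. For the other direction, fix $m$ and suppose that every $\psi(n)$ has a cover of content less than $\lambda-2^{-m}$. Put $\delta_n:=2^{-m-n-2}$. We need a sequence of covers $C_n$ of $\psi(n)$ such that
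\[
\PP(C_n)\leq\PP(G)+\delta_n\quad\text{for every cover $G$ of $\psi(n)$}.
\]
Under $\M(\psi)$, take $C_{n,m+n+2}$. For arbitrary $\psi$, take the least $i$ such that some cover of $\psi(n)$ has content at most $i\delta_n$, and choose such covers by countable choice in $\U$.

Given $I$, let $G$ be a cover of $\psi(I)$ of content less than $\lambda-2^{-m}$. For $n\leq I$, the event $C_n\cap G$ covers $\psi(n)$, so $\PP(C_n\setminus G)\leq\delta_n$. Thus $\PP(\bigcup_{n\leq I}C_n)\leq\lambda-2^{-m-1}$. Lemma \ref{lem:sat} yields a cover of $\exists n\,\psi(n)$ of content less than $\lambda$, so the left side fails.

(2) The direction from left to right is monotonicity. Conversely, let $G$ cover $\forall n\,\psi(n)$. Fix $m$ and write $B_n,C_n$ for $B_{n,m+n+1},C_{n,m+n+1}$. We have $\forall\varpi\,\exists n\,(\varpi\in B_n\to\varpi\in G)$, so (UB) gives $I$ with $\bigcap_{n\leq I}B_n\subseteq G$. Therefore
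\[
\psi(I)\subseteq\bigcap_{n\leq I}C_n\subseteq G\cup\bigcup_{n\leq I}(C_n\setminus B_n).
\]
It follows that $\lambda\leq\PP(G)+2^{-m}$, and $m$ was arbitrary.

(3) Since $B_{n,j}\subseteq C_{n,j'}$ for all $j,j'$, the numbers $\PP(C_{n,j})$ converge with rate $2^{-j}$. Their limit $\mu_n$ lies between $\PP(B_{n,j})$ and $\PP(C_{n,j})$ for all $j$. Hence $\PP[\psi(n)]\geq\lambda$ is equivalent to $\mu_n\geq\lambda$, and likewise for $\leq$.

The events $\bigcup_{n\leq l}B_{n,j+n+1}$ and $\bigcup_{n\leq l}C_{n,j+n+1}$ witness $\M(\psi')$ for $\psi'(l):\equiv\exists n\leq l\,\psi(n)$. Their complements witness $\M(\neg\psi')$. In the disjoint case, the real associated with $\psi'(l)$ is $\sum_{n\leq l}\mu_n$ by finite additivity. Now apply (1) to $\psi'$ and (2) to $\neg\psi'$.
\end{proof}

The last assertion of Proposition \ref{pro:cont} removes from \cite[Proposition 5.10]{NOP} the restrictions on quantifier complexity, on measurability and on $\lambda$.

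We now iterate these laws. For $q=(y_1,n_1,\dots,y_k,n_k)$, let
\[
\Q:\equiv\forall y_1\,\exists n_1\cdots\forall y_k\,\exists n_k,
\]
and write $q\preceq q'$ if $y_i\geq y_i'$ and $n_i\leq n_i'$ for all $i$. A family of events $D_q$ is \emph{monotone} if $q\preceq q'$ implies $D_q\subseteq D_{q'}$.

\begin{proposition}\label{pro:prenex}
Assume $\M(\psi)$ for each $\psi$ obtained from $\Q\,(\varpi\in D_q)$ by deleting an initial part of the prefix. Then $\Um$ proves, for monotone $D$,
\[
\PP[\Q\,(\varpi\in D_q)]\geq\lambda\ \leftrightarrow\ \forall m\ \Q\ (\PP(D_q)>\lambda-2^{-m}).
\]
For $k\leq1$, the direction from left to right needs no assumption $\M(\psi)$.
\end{proposition}

\begin{proof}
We show by induction on $k$ that, whenever $\lambda'<\lambda$,
\[
\PP[\Q\,(\varpi\in D_q)]\geq\lambda\ \to\ \Q\,(\PP(D_q)>\lambda')\ \to\ \PP[\Q\,(\varpi\in D_q)]\geq\lambda'.
\]
This suffices, and the case $k=0$ is immediate. For $k>0$, write the formula as $\forall y_1\,\exists n_1\,\psi(y_1,n_1)$, where $\psi$ decreases with $y_1$ and increases with $n_1$.

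For the first implication, choose $\lambda'<\lambda''<\lambda$. By monotonicity and Proposition \ref{pro:cont}(1), every $y_1$ has an $n_1$ with $\PP[\psi(y_1,n_1)]\geq\lambda''$. The induction hypothesis then applies. For $k=1$, this uses $\M$ only for an atom.

For the second implication, the induction hypothesis and monotonicity give $\PP[\exists n_1\,\psi(y_1,n_1)]\geq\lambda'$ for all $y_1$. Now apply Proposition \ref{pro:cont}(2).
\end{proof}

\section{Logical metatheorems for probabilistic theorems}\label{sec:meta}

\subsection{Probabilistic theorems with an arbitrary arithmetical prefix}

For a formula $\chi(q)$, define its bounded version by
\[
\chi^\leq(q):\equiv\forall y_1'\leq y_1\,\exists n_1'\leq n_1\cdots\forall y_k'\leq y_k\,\exists n_k'\leq n_k\ \chi(y_1',n_1',\dots,y_k',n_k').
\]
This formula is monotone along $\preceq$. It is equivalent to $\chi$ if $\chi$ is already monotone. Moreover,
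\begin{equation}\label{eq:coll}
\Q\,\chi\leftrightarrow\Q\,\chi^\leq.
\end{equation}
To see this, replace $\forall y_i$ by $\forall y_i\,\forall y_i'\leq y_i$ and $\exists n_i$ by $\exists n_i\,\exists n_i'\leq n_i$. Then move the unbounded quantifiers outwards in order. A bounded quantifier commutes with an unbounded one of the same kind by logic. It commutes with one of the opposite kind by collection and monotonicity, and collection follows from full induction.

If $\chi$ is existential, then $\chi^\leq$ is equivalent to an existential formula by $\QFAC$. This only changes quantifier types $\rho$ to $\rho(0)\dots(0)$, which preserves admissibility.

Given $\underline n=(n_0,\dots,n_k)$ and functions $f_i:\NN^i\to\NN$ for $1\leq i\leq k$, put
\[
q_f(\underline n):=\big(f_1(n_0),\,n_1,\,f_2(n_0,n_1),\,n_2,\,\dots,\,f_k(n_0,\dots,n_{k-1}),\,n_k\big).
\]

\begin{theorem}\label{thm:main}
Let $x$ be a tuple of variables of admissible types. Let $\theta(x)$ be universal, let $\chi(x,n_0,q,\varpi)$ be existential, and let $\lambda(x)$ be a term of type $1$. Let $\M(x)$ be a finite, possibly empty, conjunction of formulas $\M(\psi)$ with $\psi$ an event formula over $x$. Suppose that
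\[
\U\vdash\forall x\,\Big(\theta(x)\land\M(x)\to\exists n_0\,\big(\PP[\forall y_1\,\exists n_1\cdots\forall y_k\,\exists n_k\,\chi]\geq\lambda(x)\big)\Big).
\]
Then one can extract a bar-recursive functional $\Phi$, total on majorizable arguments, with the following property. In every content space, if $x\lesssim x^*$ and $\theta(x)$ holds, then
\begin{equation}\label{eq:main}
\forall m\,\forall f_1,\dots,f_k\ \exists n_0,\dots,n_k\leq\Phi(m,x^*,\underline f)\ \Big(\PP[\chi^\leq(x,n_0,q_f(\underline n))]\geq\lambda(x)-2^{-m}\Big).
\end{equation}
Further:
\begin{enumerate}
\item If the proof is in $\Um$ and $x$ is low, then $\Phi$ is a closed term of $\T$.
\item If the proof is in $\Um$, $k\leq1$ and $\M(x)$ is empty, then $\Phi$ is a closed term of $\T$ for all admissible types.
\item On a probability space in which all instances of $\chi$ are measurable, \eqref{eq:main} implies $\sup_{n_0}\PP(\Q\,\chi)\geq\lambda(x)$.
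\end{enumerate}
\end{theorem}

\begin{proof}
The formula $\chi$ need not define events, so we replace it by a new parameter. Let $D$ be a variable for a family of events $D_{n_0,q}$. Let $\eta(x,D)$ say that, for every $n_0$, the family $(D_{n_0,q})_q$ is monotone and
\[
\chi^\leq(x,n_0,q)\subseteq D_{n_0,q}\quad\text{for all }q.
\]
Then $\eta$ is equivalent to a universal formula. Let $\M'(x,D)$ be the conjunction of $\M(x)$ with the assumptions of Proposition \ref{pro:prenex} for $D$, where $n_0$ is treated as a number parameter. These assumptions concern event formulas over $(x,D)$.

Argue in the system of the given proof, assuming $\M'$, $\theta$ and $\eta$. Take $n_0$ with $\PP[\Q\,\chi]\geq\lambda(x)$. By \eqref{eq:coll} and $\eta$, we have $\PP[\Q\,(\varpi\in D_{n_0,q})]\geq\lambda(x)$. Proposition \ref{pro:prenex} then gives
\[
\forall m\ \Q\ (\PP(D_{n_0,q})>\lambda(x)-2^{-m}).
\]
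Instantiate each $y_i$ by $f_i(n_0,\dots,n_{i-1})$. This shows that the system proves
\begin{equation}\label{eq:herb}
\forall x,D,m,\underline f\ \Big(\M'(x,D)\to\exists\underline n\,\big(\theta(x)\land\eta(x,D)\to\PP(D_{n_0,q_f(\underline n)})>\lambda(x)-2^{-m}\big)\Big).
\end{equation}
The formula after $\exists\underline n$ is equivalent to an existential one.

We now extract a bound on $\underline n$ from \eqref{eq:herb}.
\begin{itemize}
\item In general, $\U$ proves $\M'$ by Theorem \ref{thm:meas}, and Theorem \ref{thm:basic} applies.
\item In case (1), Theorem \ref{thm:meas} replaces $\M'$ by one instance of arithmetical comprehension. The tuple $(x,D,m,\underline f)$ is low, so Proposition \ref{pro:CA} gives a bound in $\T$.
\item In case (2), $\M'$ is not needed, and Theorem \ref{thm:basic} gives a bound in $\T$.
\end{itemize}
In each case, majorize $D$ by the constant $1$ and $f_i$ by $f_i^M$. We obtain a bound $\Phi(m,x^*,\underline f)$ which is independent of $D$ and valid in every content space, whether or not $\M'$ holds there.

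It remains to remove $D$. Fix a content space, $x\lesssim x^*$ with $\theta(x)$, and $m,\underline f$. Put $N:=\Phi(m,x^*,\underline f)$ and suppose that \eqref{eq:main} fails for these data. For each of the finitely many $\underline n\in\{0,\dots,N\}^{k+1}$, choose a cover $G_{\underline n}$ of $\chi^\leq(x,n_0,q_f(\underline n))$ with $\PP(G_{\underline n})<\lambda(x)-2^{-m}$. Define
\[
D_{p,q}:=\bigcap\{G_{\underline n}\mid\underline n\in\{0,\dots,N\}^{k+1},\ n_0=p,\ q\preceq q_f(\underline n)\},
\]
where the empty intersection is $\Omega$. These sets belong to the algebra. They are monotone in $q$, because increasing $q$ removes sets from the intersection. They cover $\chi^\leq(x,p,q)$, because $\chi^\leq$ is monotone. Hence $\eta(x,D)$ holds. But $D_{n_0,q_f(\underline n)}\subseteq G_{\underline n}$ for every $\underline n\in\{0,\dots,N\}^{k+1}$, contradicting the property of $\Phi$. This proves \eqref{eq:main}, (1) and (2).

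For (3), fix $m$. There is an $n_0$ with $\Q\,(\PP(\chi^\leq)\geq\lambda(x)-2^{-m})$, since otherwise Skolem functions for the negation would violate \eqref{eq:main}. By \eqref{eq:coll} and continuity of the measure along monotone sequences,
\[
\PP(\Q\,\chi)=\inf_{y_1}\sup_{n_1}\cdots\inf_{y_k}\sup_{n_k}\PP(\chi^\leq)\geq\lambda(x)-2^{-m}.\qedhere
\]
\end{proof}

Taking $k=1$ with dummy variables $n_0,y_1$ gives \cite[Theorem 5.1]{NOP}. Taking $k=0$, with the error exponent among the parameters $x$, gives \cite[Theorem 5.3]{NOP}, now for existential matrices. Additional axioms of type $\Delta$ can be admitted as in \cite{NOP}, since the given proof is analysed only through Theorem \ref{thm:basic}.

By Proposition \ref{pro:cont}, the hypothesis $\M(x)$ allows the proof to apply continuity and $\sigma$-additivity to finitely many families of events of any arithmetical complexity. These families may depend on $x$ and on numbers, but not on functions introduced during the proof.

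\subsection{The complexity of the bounds}

For a sequence of events $A=(A_j)$, put
\[
K_A(n,g):=\bigcap_{l\leq n}\ \bigcup_{l\leq j\leq g(l)}A_j.
\]
This set decreases with $n$ and increases with $g$. The system $\Um$ proves
\begin{equation}\label{eq:ex}
\forall g^1\,\big(\PP(K_A(N(g),g))\leq r\big)\ \to\ \PP[\exists n\,\forall j\,(j\geq n\to\varpi\notin A_j)]\geq1-r.
\end{equation}
Indeed, if $G$ covers the formula in brackets, then
\[
\forall l,\varpi\,\exists j\,(\varpi\notin G\to j\geq l\land\varpi\in A_j).
\]
So (UB) yields $g$ with $G^c\subseteq K_A(n,g)$ for all $n$, and the premise gives $\PP(G)\geq1-r$.

Theorem \ref{thm:main} applies to \eqref{eq:ex} with $k=2$ and the type $2$ parameter $N$. For $f_2(n_0,n_1):=n_1$, the bounded formula implies $\varpi\notin A_{n_1}$. We thus obtain a bound on some $i$ with $\PP(A_i)\leq r+2^{-m}$. Such a bound is the combinatorial core of the metastable Egorov theorem \cite[Theorem 2.2]{ADR}. The next result shows that it cannot be given in $\T$, even for $r=0$ and $m=2$. So neither lowness in Theorem \ref{thm:main}(1) nor $k\leq1$ in Theorem \ref{thm:main}(2) can be dropped.

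\begin{theorem}\label{thm:notT}
No closed term $\Psi$ of $\T$ has the following property: whenever $N:\NN^\NN\to\NN$ is monotone and $(A_j)$ are events in a probability space with $K_A(N(g),g)=\emptyset$ for all $g$, there is an $i\leq\Psi(N)$ with $\PP(A_i)<1/2$.
\end{theorem}

\begin{proof}
We first construct a computable sequence of clopen sets $A_j\subseteq2^\NN$, of coin-tossing measure at least $1/2$, such that
\begin{equation}\label{eq:diag}
\text{for every computable $g$ there is an $n$ with }K_A(n,g)=\emptyset.
\end{equation}
Let $Z_{e,i}$, for $i<2^{e+2}$, list the cylinders of length $e+2$. Put $l_{e,0}:=e$. If $\{e\}(l_{e,i})$ converges, let $l_{e,i+1}$ be one more than the maximum of $l_{e,i}$, the output and the running time. For $j\geq e$, let $i(e,j)$ be the largest $i$ such that $l_{e,i}$ is defined and at most $j$. This is computable. Set
\[
A_j:=2^\NN\setminus\bigcup\{Z_{e,i(e,j)}\mid e\leq j,\ i(e,j)<2^{e+2}\}.
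\]
Then $\PP(A_j)\geq1-\sum_e2^{-e-2}=1/2$. If $g=\{e\}$ is total and $i<2^{e+2}$, then $A_j$ misses $Z_{e,i}$ for all $j\in[l_{e,i},g(l_{e,i})]$. These cylinders cover $2^\NN$, which proves \eqref{eq:diag}.

For $c\in\NN$, let $N_c(g)$ be the least $n\leq c$ with $K_A(n,g)=\emptyset$, or $c$ if there is none. Each $N_c$ is monotone. Let $A^{(c)}$ result from $A$ by replacing $A_j$ with $\emptyset$ for $j\geq c$. Then $K_{A^{(c)}}(N_c(g),g)=\emptyset$ for every $g$. A term $\Psi$ with the stated property would therefore satisfy $\Psi(N_c)\geq c$ for all $c$. We show that $\Psi(N_c)$ is in fact eventually constant.

Define a relation between numbers and sequences $(a_c)_{c\in\NN}$ of set-theoretic functionals, by induction on the type:
\begin{itemize}
\item $\langle v,c_0\rangle\Vdash_0(a_c)$ if $a_c=v$ for all $c\geq c_0$.
\item $e\Vdash_{\rho(\tau)}(F_c)$ if, whenever $d\Vdash_\tau(a_c)$, the value $\{e\}(d)$ is defined and $\{e\}(d)\Vdash_\rho(F_c(a_c))$.
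\end{itemize}
Call a sequence \emph{realized} if some number stands in this relation to it. Realized sequences are closed under application. By induction on the type, from $c_0$ and a realizer of $(a_c)$ one can compute a realizer of every sequence that agrees with $(a_c)$ from $c_0$ onwards. At type $0$ one increases the threshold, and at higher types one adjusts the output.

The constant sequences given by zero, successor and the combinators are realized by the obvious indices. For a recursor $R$, suppose that $\langle v,c_0\rangle\Vdash_0(n_c)$ and that realizers of $(y_c)$ and $(z_c)$ are given. Recursion on $v$ computes a realizer of $(R\,v\,y_c\,z_c)_c$. This sequence agrees with $(R\,n_c\,y_c\,z_c)_c$ from $c_0$ onwards, so we can compute a realizer of the latter. Simultaneous recursors are treated in the same way. Hence the constant sequence of every closed term of $\T$ is realized.

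The sequence $(N_c)$ is also realized. From a realizer of $(g_c)$ we compute its pointwise limit $g$, together with thresholds $c_l$ from which $g_c(l)=g(l)$. Since $g$ is computable, \eqref{eq:diag} lets us find the least $n$ with $K_A(n,g)=\emptyset$ by search. Then $N_c(g_c)=n$ for all $c\geq\max\{n,c_0,\dots,c_n\}$.

It follows that $(\Psi(N_c))_c$ is realized at type $0$, and so it is eventually constant.
\end{proof}

Write $\T_1$ for the fragment of $\T$ consisting of Kleene's primitive recursive functionals, and $\T_2$ for the next level, as in \cite{ADR}. By \cite[Theorem 2.4]{ADR}, for fixed $N\in\T_1$ the above bound on $i$ is definable in $\T_2$ as a function of the error parameters. We show that it need not be primitive recursive. Let $F_0(a):=a+1$ and $F_{i+1}(a):=F_i^{(a+1)}(a)$, where the superscript denotes iteration. Then $t\mapsto F_t(t)$ eventually dominates every primitive recursive function.

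\begin{theorem}\label{thm:ack}
There is a functional $N\in\T_1$ such that, for every $t\geq1$, some finite probability space carries events $A_j$ with
\[
\PP(K_A(N(g),g))<\frac1{4t}\ \text{ for all $g$},\qquad
\PP(A_i)\geq\frac1{2t}\ \text{ for all $i<F_t(t)$}.
\]
\end{theorem}

\begin{proof}
Given $g$, define
\[
\tilde g(l):=\max\{l,g(l)\}+1,\qquad a_0:=\tilde g(1),\qquad a_{s+1}:=\tilde g^{(a_0a_s+2)}(a_s),\qquad N(g):=a_{4a_0}.
\]
This uses recursion only at type $0$, so $N\in\T_1$.

For $a\geq1$, call the integer interval $[a,F_i(a))$ a \emph{node of height $i$}. If $i>0$, it splits into $a+1$ consecutive nodes of height $i-1$, its \emph{children}. Nodes of height $0$ are singletons. Put $b_0:=1$ and $b_{u+1}:=F_{b_u}(b_u)$. Then $b_{t-1}\geq t$, and so $b_t\geq F_t(t)$. For $u<t$, regard $[b_u,b_{u+1})$ as the root of a tree of height $b_u$.

Choose $V$ uniformly from $\{0,\dots,t-1\}$. Independently of $V$ and of each other, mark the non-root nodes of the $u$-th tree with probability $1/(2b_u)$ each. For $j\in[b_u,b_{u+1})$, let $A_j$ be the event that $V=u$ and that none of the $b_u$ non-root nodes containing $j$ is marked. Let $A_0$ be the whole space, and let $A_j:=\emptyset$ for $j\geq b_t$. By Bernoulli's inequality, $\PP(A_j)\geq1/(2t)$ for $j<b_t$.

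Fix $g$ and suppose that $K:=K_A(N(g),g)$ is nonempty. Take a point of $K$, and let $u$ be its value of $V$. The conditions for $l=1$ and $l=N(g)$ give
\[
b_u<a_0<N(g)<b_{u+1}.
\]
Thus $u$ is the same for all points of $K$.

Let $s<4a_0$. The interval $[a_s,b_{u+1})$ is partitioned into $\{a_s\}$ and the right siblings of the non-root nodes containing $a_s$. There are $b_u\leq a_0$ such nodes, and each has at most $a_s$ right siblings. So the partition has at most $a_0a_s$ internal boundaries.

On the other hand, $[a_s,a_{s+1})$ consists of $a_0a_s+2$ consecutive intervals of the form $[l,\tilde g(l))$. At most $a_0a_s$ of them cross a boundary, and at most one equals $\{a_s\}$. Hence one of them lies inside a right sibling $v_s$. On $K$, the node $v_s$ is unmarked, since some $A_j$ with $j\in[l,g(l)]\subseteq v_s$ occurs.

The left endpoint of $v_s$ lies strictly between $a_s$ and $a_{s+1}$, so the nodes $v_s$ are distinct. Consequently,
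\[
\PP(K)\leq\frac1t\Big(1-\frac1{2b_u}\Big)^{4a_0}\leq\frac{e^{-2}}t<\frac1{4t}.\qedhere
\]
\end{proof}

\subsection{Function quantifiers under the probability}

A leading universal quantifier of any type can be moved out of $\PP[\,\cdot\,]\geq\lambda$ by monotonicity. For measurable $\forall\exists$ statements and $\lambda=1$, the converse is proved at type $0$ in \cite[Proposition 5.12]{NOP}, and the case of type $1$ is posed as a question.

\begin{proposition}\label{pro:type1}
For a term $P(g^1,n^0)$ of type $S$, consider the equivalence
\begin{equation}\label{eq:type1}
\forall g\,\big(\PP[\exists n\,(\varpi\in P(g,n))]\geq\lambda\big)\ \leftrightarrow\ \PP[\forall g\,\exists n\,(\varpi\in P(g,n))]\geq\lambda.
\end{equation}
\begin{enumerate}
\item $\U$ proves \eqref{eq:type1} under the hypothesis that $g\leq g'$ implies $P(g',n)\subseteq P(g,n)$.
\item Without this hypothesis, \eqref{eq:type1} is in general unprovable in $\U$, even for $\lambda=1$.
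\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume the left side. Suppose that $G$ covers the formula on the right and that $\PP(G)\leq\lambda-2\delta$ for some $\delta>0$. For a finite sequence $\sigma$, put
\[
\psi_\sigma(\varpi):\equiv\exists g\,\big(\forall j<|\sigma|\,(g(j)\leq\sigma_j)\land\forall n\,(\varpi\notin P(g,n))\big).
\]
Then $G^c\subseteq\psi_{\langle\rangle}$, so $\PP[\psi_{\langle\rangle}]\geq1-\lambda+2\delta$. Each $\psi_\sigma$ is the increasing union over $b$ of the formulas $\psi_{\sigma*b}$. Apply the last assertion of Proposition \ref{pro:cont} repeatedly, losing at most $\delta2^{-i-1}$ at step $i$. By $\DC$, we obtain $g^*$ such that $\PP[\psi_\sigma]\geq1-\lambda+\delta$ for every initial segment $\sigma$ of $g^*$.

By the left side and Proposition \ref{pro:cont}(1), there is an $n^*$ such that $E:=\bigcup_{n\leq n^*}P(g^*,n)$ has content greater than $\lambda-\delta$. Hence $E^c$ covers none of these $\psi_\sigma$. Countable choice gives $\varpi_i\in E$ and functions $g_i$ with
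\[
g_i(j)\leq g^*(j)\ \text{ for }j<i,\qquad\varpi_i\notin P(g_i,n)\ \text{ for all }n.
\]
All $g_i$ are bounded by $y(j):=\max\{g^*(j),g_0(j),\dots,g_j(j)\}$. By anti-monotonicity,
\[
\forall g,\varpi\ \exists j\ \Big(\varpi\in E\setminus\bigcup_{n\leq n^*}P(\min(g,y),n)\to\min(g,y)(j)>g^*(j)\Big).
\]
Now (UB) bounds $j$ by some $J$. For $g=g_{J+1}$ and $\varpi=\varpi_{J+1}$, the premise holds by anti-monotonicity. The conclusion fails for every $j\leq J$, a contradiction.

(2) Let $\theta(A)$ be the universal formula saying that the events $A_n$ are independent and have content $1/2$. Put $P(g,n):=A_n$ if $g(n)=0$, and $P(g,n):=A_n^c$ otherwise. Under $\theta(A)$ we have $\PP(\bigcup_{n<m}P(g,n))=1-2^{-m}$, so the left side holds with $\lambda=1$.

Given $\varpi$, let $g(n):=1$ if $\varpi\in A_n$, and $g(n):=0$ otherwise. Then $\varpi\notin P(g,n)$ for all $n$. So $\emptyset$ covers the formula on the right, and the right side fails. A proof of \eqref{eq:type1} would therefore give $\U\vdash\forall A\,\neg\theta(A)$. By Theorem \ref{thm:basic}, this would be true in the coin-tossing space, which it is not.
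\end{proof}

At type $0$, the equivalence has a quantitative form on probability spaces \cite[Lemma 5.11]{NOP}. At type $1$, no such form exists, even with arbitrary noneffective bounds. Consider
\[
P(g,l):=\bigcap_{l\leq j\leq g(l)}A_j^c,
\]
which is anti-monotone in $g$. The complement of $\bigcup_{l\leq n}P(g,l)$ is $K_A(n,g)$.

\begin{proposition}\label{pro:preiss}
There is a monotone $N:\NN\times\NN^\NN\to\NN$ for which no $N':\NN\times\NN^\NN\to\NN$ makes the implication
\[
\forall m,g\,\big(\PP(K_A(N(m,g),g))\leq2^{-m}\big)\ \to\ \forall m\,\Big(\PP\Big(\bigcup_gK_A(N'(m,g),g)\Big)\leq2^{-m}\Big)
\]
true for all sequences of events in all countable probability spaces.
\end{proposition}

\begin{proof}
Let $X\subseteq2^\NN$ be the set of eventually zero sequences. It is a countable metric space without isolated points, and hence homeomorphic to $\mathbb Q$. Preiss \cite{Pre} proved that $\mathbb Q$ carries a weakly compact set of probability measures which is not uniformly tight. Let $\mathcal K$ be such a set on $X$, and put $A_j:=\{\varpi\in2^\NN\mid\varpi_j=1\}$.

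For fixed $g$, the sets $K_A(n,g)\cap X$ are clopen in $X$ and decrease to $\emptyset$. By Dini's theorem, their measures tend to $0$ uniformly on $\mathcal K$. Let $N(m,g)$ be the least $n$ for which all these measures are at most $2^{-m}$. Then $N$ is monotone, and the premise holds for every $\mu\in\mathcal K$.

Suppose that $N'$ exists. The set
\[
C_m:=2^\NN\setminus\bigcup_gK_A(N'(m,g),g)
\]
is closed in $2^\NN$. It is contained in $X$: if $\varpi$ has infinitely many ones and $g(l)$ is the position of the first one at or after $l$, then $\varpi\in K_A(n,g)$ for all $n$. Thus $C_m$ is a compact subset of $X$ with $\mu(C_m)\geq1-2^{-m}$ for all $\mu\in\mathcal K$. This makes $\mathcal K$ uniformly tight, a contradiction.
\end{proof}

By \eqref{eq:ex}, the premise of Proposition \ref{pro:preiss} implies $\PP[\forall g\,\exists l\,(\varpi\in P(g,l))]\geq1$, provably in $\Um$. So classical proofs do not in general give a rate that works for all $g$ on one set of large probability. This is the kind of rate obtained from semi-constructive proofs in \cite[Theorem 5.8]{NOP}.

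\section{Examples from mathematical practice}\label{sec:ex}

In both examples, we suppose that the hypotheses of a theorem have been expressed by a universal formula $\theta(x)$ in low parameters. Typically $x$ consists of families of events, numerical bounds and rates of convergence. The proof is in $\Um$ and may use a hypothesis $\M(x)$. By Theorem \ref{thm:main}(1), the resulting bounds lie in $\T$ and hold in all content spaces satisfying $\theta$.

\subsection{Almost sure convergence}

Let $E_{p,i,j}$ stand for the event $|X_i-X_j|\leq2^{-p}$, with $p$ among the parameters. A proof of
\[
\PP[\exists n\,\forall y\,\forall i,j\in[n,y]\,(\varpi\in E_{p,i,j})]\geq1
\]
yields $\Phi$ such that
\[
\forall m,g\ \exists n\leq\Phi(m,x^*,g)\ \Big(\PP\Big(\bigcap_{i,j\in[n,n+g(n)]}E_{p,i,j}\Big)\geq1-2^{-m}\Big).
\]
Here the matrix is already monotone, and we take $f_2(n_0,n_1):=n_1+g(n_1)$. This is a rate of metastable uniform convergence. When $\M(x)$ is empty, such a rate also follows by combining \cite{NOP} with \cite{ADR}. Theorem \ref{thm:main} additionally covers proofs that apply $\sigma$-additivity to arithmetically defined events, such as the event that the process is unbounded or oscillates infinitely often.

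\subsection{Recurrence}

Let $V_{s,j}$ stand for the event $X_j=s$. A proof of
\[
\PP[\exists s\,\forall y\,\exists n\,\exists j\in[y,n]\,(\varpi\in V_{s,j})]\geq\lambda
\]
yields $\Phi$ such that
\[
\forall m,f\ \exists s,n\leq\Phi(m,x^*,f)\ \Big(\PP\Big(\bigcup_{s'\leq s}\ \bigcup_{j\in[f(s),n]}V_{s',j}\Big)\geq\lambda-2^{-m}\Big).
\]
For $\lambda=1$, this is the quantitative statement from the introduction. The matrix under $\exists s$ is $\Pi^0_2$, so it lies beyond \cite[Proposition 5.10]{NOP}. By Theorem \ref{thm:main}(3), on probability spaces the extracted statement implies the recurrence statement itself.

\end{document}
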